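# Spatial asymptotics without the logarithm for the parabolic Anderson model with fractional time–space Gaussian noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the parabolic Anderson equation with a Gaussian noise that is fractional in time and fractional or white in space, Chen [*Ann. Probab.* **44** (2016)] proved that $\log\max_{|x|\le R}u(t,x)\sim\kappa(\log R)^{2/(4-\alpha)}$ almost surely. We determine the maximum itself up to a factor $1+o(1)$. For $u_0\equiv1$,
$$\lim_{R\to\infty}\exp\{-\kappa(\log R)^{2/(4-\alpha)}\}\max_{|x|\le R}u(t,x)=C_*\qquad\text{a.s.},$$
where $C_*$ is given by the maximizers of Chen's variational problem and depends on neither $t$ nor the strength of the noise. The result holds on the whole range $2\alpha_0+\alpha<2$ and extends to every initial condition bounded away from zero and infinity. We also obtain the next term in the tail and high moment asymptotics.

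## 1. Introduction

We consider the parabolic Anderson model
$$\partial_tu=\tfrac12\Delta u+\theta V(t,x)u,\qquad u(0,\cdot)=u_0,\tag{1.1}$$
where $\theta>0$ and $V$ is a centered generalized Gaussian field on $\mathbb R^+\times\mathbb R^d$ with covariance $|r-s|^{-\alpha_0}\gamma(x-y)$. The function $\gamma$ is one of the following:

- (I) $\gamma(x)=|x|^{-\alpha}$, with $0<\alpha<d$;
- (II) $\gamma(x)=\prod_j|x_j|^{2H_j-2}$, with $1/2<H_j<1$ and $\alpha=2d-2\sum_jH_j$;
- (III) $\gamma=\delta_0$, with $d=\alpha=1$.

We assume throughout that $u_0$ is deterministic and measurable, and that
$$\alpha_0\ge0,\qquad2\alpha_0+\alpha<2,\qquad0<\inf u_0\le\sup u_0<\infty.\tag{1.2}$$
This is regime (1) of [C16]. The solution is the Feynman–Kac functional [HNS]
$$u(t,x)=\mathbb E_x\Big[\exp\Big\{\theta\int_0^tV(t-s,B_s)\,ds\Big\}u_0(B_t)\Big].$$
The symbols $\mathbb E_x,\mathbb P_x$ refer to the Brownian motion $B$, and $\mathbb E,\mathbb P$ to the noise. Maxima of $u(t,\cdot)$ are taken as suprema over rational points, which changes nothing for a continuous version.

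Let $\mathcal A_d$ be the class of $g\ge0$ on $[0,1]\times\mathbb R^d$ with $\|g(s,\cdot)\|_2=1$ and $\nabla_xg\in L^2$. Following [CHSX], put
$$\mathcal E=\sup_{g\in\mathcal A_d}\Big\{\int\frac{\gamma(x-y)}{|r-s|^{\alpha_0}}g^2(r,x)g^2(s,y)\,dx\,dy\,dr\,ds-\frac12\int|\nabla_xg|^2\,dx\,ds\Big\}.\tag{1.3}$$
Set $\vartheta=\theta^2t^{2-\alpha_0-\alpha/2}$ and
$$\kappa=\frac{4-\alpha}4\Big(\frac{4\mathcal E}{2-\alpha}\Big)^{\frac{2-\alpha}{4-\alpha}}(\vartheta d)^{\frac2{4-\alpha}},\qquad a_R=\kappa(\log R)^{\frac2{4-\alpha}}.$$
Theorems 1.2 and 1.3 of [C16] state that
$$\log\max_{|x|\le R}u(t,x)=a_R+o(a_R)\qquad\text{a.s.}\tag{1.4}$$
Our objective is to replace the error $o(a_R)$ by an identified bounded term and an error $o(1)$.

### 1.1. Results

By Lemma A.2 below, (1.3) has maximizers, and each is continuous as a map from $[0,1]$ into $L^1\cap C_b$. Let $\mathcal M_0$ be the set of maximizers for which $g(0,\cdot)$ is largest at the origin. This set is compact. Define
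$$C_*=\max_{g\in\mathcal M_0}\ g(0,0)\int_{\mathbb R^d}g(1,y)\,dy.$$
It depends only on $(\alpha_0,d,\gamma)$. Time reversal preserves (1.3) and $\|g(s,\cdot)\|_\infty\|g(s,\cdot)\|_1>1$, so $1<C_*<\infty$.

**Theorem 1.1.** *If $u_0\equiv1$, then for every $t>0$,*
$$\lim_{R\to\infty}e^{-a_R}\max_{|x|\le R}u(t,x)=C_*\qquad\text{a.s.}$$

The initial condition is invisible in (1.4), but it matters at this precision. Write $B(0,R)$ for the ball of radius $R$, and put
$$m_R=\frac{(4-\alpha)d\log R}{2a_R},\qquad\varepsilon_R=\Big(\frac{(4-\alpha)t\mathcal E}{(2-\alpha)a_R}\Big)^{1/2},$$
$$G_g(z)=g(0,0)\int g(1,y)u_0(z+\varepsilon_Ry)\,dy,\qquad\Gamma_R=\sup_{g\in\mathcal M_0}\Big(\frac1{|B(0,R)|}\int_{B(0,R)}G_g^{m_R}\Big)^{1/m_R}.$$

**Theorem 1.2.** *Under (1.2), for every $t>0$,*
$$\lim_{R\to\infty}\frac1{\Gamma_R\,e^{a_R}}\max_{|x|\le R}u(t,x)=1\qquad\text{a.s.}$$

Theorem 1.1 is the case $u_0\equiv1$. If $u_0$ is continuous and periodic, then $\Gamma_R\to C_*\max u_0$. In general $\Gamma_R$ need not converge: take $u_0=2$ on a very sparse sequence of annuli $r_j\le|x|\le2r_j$ and $u_0=1$ elsewhere.

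The next theorem sharpens Proposition 3.2 and Theorems 5.2–5.3 of [C16].

**Theorem 1.3.** *Let $u_0\equiv1$ and $\Theta(a)=d(a/\kappa)^{(4-\alpha)/2}$. As $a\to\infty$,*
$$\log\mathbb P\{\log u(t,0)\ge a\}=-\Theta(a)+(\log C_*+o(1))\,\Theta'(a).$$
*The same holds for the maximum of $u(t,\cdot)$ over a fixed ball centered at $0$. Moreover, as $m\to\infty$ through the reals,*
$$\big(\mathbb E\,u(t,0)^m\big)^{1/m}\sim C_*\exp\{\mathcal E(\vartheta m/2)^{2/(2-\alpha)}\}.$$

For spatial white noise on the line ($\alpha_0=0$, case (III)), Lemma A.2 shows that maximizers are time-independent positive solutions of $\frac12g''+2g^3=\lambda g$ with $\|g\|_2=1$. They are therefore the translates of $2^{-1/2}\operatorname{sech}$. Hence $\mathcal E=1/6$ and $C_*=\pi/2$.

### 1.2. Discussion and comment

The order of growth of the spatial maximum was found in [CJK, CJKS] for noise that is white in time. The first-order law of [C16] was later extended to rough noise [CHNT, Ly] and to other initial data [HL, Ly]. To our knowledge, nothing beyond the first order was known when $\alpha_0>0$.

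Finer results exist for static potentials. Second-order long-time asymptotics for regular potentials are in [GKM]. For white noise on the line, the Riccati transform gives sharp information on the top eigenvalue and its eigenfunction [McK, DL, KKY]. The value $\pi/2$ above agrees with the sech profile found in those works. For $\alpha_0>0$ the potential moves in time, and these spectral descriptions are not available.

The constant $C_*$ has a simple meaning. At a high peak the rescaled noise is close to a slowly moving potential well with ground state $g(s,\cdot)$. The factors $g(0,0)$ and $\int g(1,y)\,dy$ are the overlaps of that state with the two ends of the Brownian path. We show that the remaining noise contributes $O(a_R^{\alpha_0+\alpha/2-1}\log a_R)$ to the logarithm. This tends to zero precisely under (1.2).

The main obstacle is that the maximizers are not known to be unique or nondegenerate, so Laplace's method in its usual form (e.g., [Bo]) does not apply. Instead we condition on finitely many Gaussian coordinates and solve the mean-field equation exactly in all the others. This cancels the linear term without any information on the Hessian.

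We borrow concentration-compactness from [Li], weighted decay estimates from [Ag], and an energy bound and a covariance comparison from [C16]. Proposition 2.3 is a form of the adiabatic theorem. A mesh of candidate centers combined with Gaussian concentration, as in Lemma 5.1, is also used in [KKY].

We do not treat noise that is white in time, and we obtain no rate of convergence. For $\alpha_0>0$ the constant $C_*$, like $\mathcal E$, is given only variationally.

Section 2 contains the scaling and the Feynman–Kac bounds. The lower bound is proved in Section 3, the high moment estimate in Section 4, and the upper bounds in Section 5. The Appendix treats ground states and the variational problem, and is independent of the probabilistic arguments.

## 2. Scaling and Feynman–Kac bounds

### 2.1. Notation and scaling

We write $(\cdot,\cdot)$ for the integral of a product over $\mathbb R^d$, $p_s$ for the heat kernel, $\tau_D$ for the exit time from $D$, and $Q=[0,1]^d$. A superscript $y$ denotes spatial translation by $y$.

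In all three cases $\gamma=K*K$ with a symmetric $K\ge0$ [C16, Section 2.1]. Let $\mathcal H_\gamma$ be the completion of $C_c^\infty$ under $\|f\|_\gamma=\|K*f\|_2$. Its dual is $\mathcal V=\{K*f:f\in L^2\}$, with $\|K*f\|_{\mathcal V}=\|f\|_2$. Since $K\ge0$, we have $(|\phi|,f)\le\|\phi\|_{\mathcal V}\|f\|_\gamma$ for $f\ge0$. Also
$$\|\nabla^jp_s\|_\gamma=C_js^{-j/2-\alpha/4},\qquad\|gg'\|_\gamma\le C(\|g\|_2\|g'\|_2)^{1-\alpha/4}(\|\nabla g\|_2\|\nabla g'\|_2)^{\alpha/4}.\tag{2.1}$$
For $g=g'$ the second bound is the Sobolev-type inequality recalled in [C16, Section 6]. The general case follows by Cauchy–Schwarz. By (2.1) and Khasminskii's lemma, uniformly on bounded subsets of $\mathcal V$,
$$\sup_x\mathbb E_x\exp\int_0^s|\phi(B_r)|\,dr\le2e^{Cs}.\tag{2.2}$$

Let $\mathcal H$ be the Hilbert space generated by
$$\langle h,h'\rangle=\int_0^1\!\!\int_0^1|r-s|^{-\alpha_0}\langle h(r),h'(s)\rangle_\gamma\,dr\,ds,$$
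with norm $\|\cdot\|$. The potential of $h$ is $\Phi_h(s)=\int_0^1|r-s|^{-\alpha_0}\gamma*h(r)\,dr$. By (1.2) we can fix $\beta$ with $4/(2-\alpha)<\beta<2/\alpha_0$. In particular $\beta>2$. Young's inequality and duality give
$$\|h\|\le C\|h\|_{L^{\beta'}([0,1];\mathcal H_\gamma)},\qquad\|\Phi_h\|_{L^\beta([0,1];\mathcal V)}\le C\|h\|,\tag{2.3}$$
where $\beta'$ is the conjugate exponent. The kernel $|r-s|^{-\alpha_0}$ defines a compact operator on $L^2[0,1]$. Hence, for fixed $f\in\mathcal H_\gamma$,
$$a\mapsto a\otimes f\ \text{ from }L^2[0,1]\text{ to }\mathcal H,\ \text{ and its adjoint }h\mapsto(\Phi_h(\cdot),f),\ \text{ are compact.}\tag{2.4}$$
Fix a total sequence $\mathsf e_1,\mathsf e_2,\dots$ in $\mathcal H$, with $\mathsf e_i\in C_c^\infty((0,1)\times\mathbb R^d)$.

Let $\mathcal A=\{g^2:g\in\mathcal A_d\}$. For $\rho=g^2$ put $I(\rho)=\frac12\int|\nabla_xg|^2$ and $J(\rho)=\|\rho\|^2-I(\rho)$. Then $\mathcal E=\sup_{\mathcal A}J$, and
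$$\langle h,\rho\rangle-I(\rho)=J(\rho)+\tfrac14\|h\|^2-\tfrac14\|h-2\rho\|^2.\tag{2.5}$$
Set $q=2\mathcal E/(2-\alpha)$ and $\Lambda=\mathcal E+q$. Every maximizer has $\|\rho\|^2=q$ (Lemma A.2).

For a large parameter $T$ let
$$\varepsilon=\sqrt{t/T},\qquad L=2T^{2-\alpha/2}/\vartheta,\qquad m=L/T.$$
Let $X$ be the centered Gaussian process on $\mathcal H$ with covariance $\frac2L\langle\cdot,\cdot\rangle$. By Brownian scaling, $X$ can be defined from $V$ so that
$$u(t,\varepsilon x)=\mathbb E_x\big[e^{TX(\nu)}u_0(\varepsilon B_T)\big],\qquad\nu=ds\,\delta_{B_{Ts}}.$$
Here $\mathbb E_x\|\nu\|^2<\infty$ by (1.2). Given $R$, we choose $T$ by $Lq=d\log R$. Then $T\Lambda=a_R$, $m=m_R$ and $\varepsilon=\varepsilon_R$. For every $T$ we have $Lq=\Theta(T\Lambda)$ and $m=\Theta'(T\Lambda)$.

We use two forms of Borell's inequality [Br], [LT, Chapter 3].

- **(G1)** If $\mathbb P\{X\in G\}\ge1/2$, then with probability at least $1-e^{-Lr^2/4}$ we have $X=h+\xi$ with $\|h\|\le r$ and $\xi\in G$.
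- **(G2)** Let $Z$ be the projection of $X$ onto a closed subspace. If a finite measurable seminorm satisfies $\mathcal N(h)\le\varsigma\|h\|$ on that subspace, then $\mathbb P\{\mathcal N(Z)>\mathbb E\mathcal N(Z)+\varsigma r\}\le e^{-Lr^2/4}$.

### 2.2. Local norms of the noise

We identify $h\in\mathcal H$ with the potential $\Phi_h(s/T,x)$ on $[0,T]\times\mathbb R^d$. In the same way, $X$ is a generalized potential with covariance $2L^{-1}T^{\alpha_0}|r-s|^{-\alpha_0}\gamma(x-y)$.

Fix $A\ge1$. Cut $[0,T]$ into $n=\lfloor T/A\rfloor$ windows $W_k=[(k-1)b,kb]$, where $b=T/n\in[A,2A]$. For a potential $\psi$ and $s\in W_k$ put
$$w_k(s,x)=\int_s^{kb}p_{r-s}*\psi(r)(x)\,dr.$$
Itô's formula gives
$$Y_k:=\int_{W_k}\psi(s,B_s)\,ds=w_k\big((k-1)b,B_{(k-1)b}\big)+\int_{W_k}\nabla w_k(s,B_s)\cdot dB_s.\tag{2.6}$$
For singular $\psi$, including the noise, (2.6) follows by mollification and $L^2$ convergence, using the bounds in the next proof. We may therefore regard a realization of the noise as the collection of continuous fields $(w_k,\nabla w_k)$. Define
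$$[\psi]_k=\sup_{W_k\times\mathbb R^d}\frac{|w_k|+|\nabla w_k|}{1+|x|/T^2},\qquad[\psi]_k'=\sup_{W_k\times\mathbb R^d}\frac{|w_k|+|\nabla w_k|}{1+|x|},$$
$$|\psi|_*=\Big(\frac1n\sum_k[\psi]_k^\beta\Big)^{1/\beta},\qquad|\psi|'=\Big(\frac1n\sum_k[\psi]_k'^{\,2}\Big)^{1/2}\le|\psi|_*.$$

**Lemma 2.1.** *The following hold, with constants depending on $A$ but not on $T$.*

1. *$\sup(|w_k|+|\nabla w_k|)\le C(\int_{W_k}\|\psi(r)\|_{\mathcal V}^\beta dr)^{1/\beta}$. In particular $|h|_*\le C\|h\|$.*
2. *$\mathbb E|X|_*=o(T^{-1/2})$.*
3. *For each $\varsigma>0$ there is $N$ such that $|h|'\le\varsigma\|h\|$ whenever $h\perp\mathsf e_1,\dots,\mathsf e_N$.*
4. *If $T$ is large, $|\psi|_*\le\sqrt T$ and $|x|\le T^2$, then $\log\mathbb E_x\exp\sum_kY_k\le C+CT(|\psi|_*+|\psi|_*^2)$.*

*Proof.* (1) Use (2.1), Hölder's inequality and $\beta'(1/2+\alpha/4)<1$. Then use (2.3).

(2) Apply the first bound of (2.3) on one window. Since $\beta'(1/2+\alpha/4)<1$ is strict, we may interpolate (2.1) with higher values of $j$. This shows that $w_k$ and $\nabla w_k$ have variance at most $CT^{\alpha_0}/L$, and that their increments have variance at most
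$$CT^{\alpha_0}L^{-1}(|s-s'|+|x-x'|)^c.$$
By Dudley's bound their suprema over $W_k\times(z+Q)$ have Gaussian tails on the scale $(T^{\alpha_0}/L)^{1/2}$. A union bound over $z\in\mathbb Z^d$ gives
$$T(\mathbb E|X|_*)^2\le CT^{1+\alpha_0}L^{-1}\log T\le C'T^{\alpha_0+\alpha/2-1}\log T\longrightarrow0.$$

(3) In the integrals defining $w_k$ and $\nabla w_k$, the ranges $r-s<\sigma$ and $|x|>1/\sigma$ contribute at most $o_\sigma(1)\|h\|$ to $|h|'$, as in (1). The remaining kernels $p_{r-s}(\cdot-x)$ and $\partial_ip_{r-s}(\cdot-x)$ form a compact subset of $\mathcal H_\gamma$. With a finite $\sigma$-net $\{f_j\}$ of that set,
$$|h|'\le o_\sigma(1)\|h\|+C\sum_j\|(\Phi_h(\cdot),f_j)\|_{L^2[0,1]}.$$
Now apply (2.4).

(4) By (2.6), Cauchy–Schwarz and the exponential martingale, the square of the expectation is at most
$$\mathbb E_x\exp\Big\{CT(|\psi|_*+|\psi|_*^2)\big(1+T^{-4}\max_{s\le T}|B_s-x|^2\big)\Big\}.$$
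The coefficient of $\max|B_s-x|^2$ is $O(T^{-2})$, which proves the claim. ∎

**Lemma 2.2.** *Let $D$ be a ball of radius between $T^2$ and $4T^2$. Uniformly in $x$ and in bounded $\|h\|$,*
$$\log\mathbb E_x\big[e^{T\langle h,\nu\rangle};\tau_D>T\big]\le T\sup\{\langle h,\rho\rangle-I(\rho):\rho\in\mathcal A,\ \operatorname{supp}\rho(s)\subset\bar D\}+o(T).$$

*Proof.* Take $A=1$ and, by density, $h$ smooth. Let $\lambda_D$ denote the top Dirichlet eigenvalue. Let $v(y)$ be the corresponding expectation for the path started from $y$ at time $b$. The energy estimate in the proof of [C16, Lemma A.1] gives
$$\|v\|_2\le|D|^{1/2}\exp\int_b^T\lambda_D(\Phi_h(s/T))\,ds.$$
By Cauchy–Schwarz, the expectation in the lemma is at most $C(\mathbb E_xe^{2Y_1})^{1/2}\|v\|_2$. Lemma 2.1(1) gives $\log\mathbb E_xe^{2Y_1}\le CT^{2/\beta}=o(T)$. A fixed test function gives $-\int_0^b\lambda_D\,ds\le CT^{1/\beta}$. Finally, $\int_0^1\lambda_D(\Phi_h(s))\,ds$ is the supremum in the statement. ∎

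### 2.3. Expansion around ground states

For $\phi\in\mathcal V$ let $\lambda(\phi)$ be the top of the spectrum of $\frac12\Delta+\phi$, and $g_\phi$ the positive normalized ground state. Let $\mathcal U\subset\mathcal V$ be a set as in Lemma A.1.

Take $\phi_1,\dots,\phi_n\in\mathcal U$, and put $\phi_0=\phi_1$, $g_k=g_{\phi_k}$ and $\delta_k=\|\phi_k-\phi_{k-1}\|_{\mathcal V}$. Let $\bar\phi$ equal $\phi_k$ on $W_k$, and let $D=B(0,4T^2)$. For a further potential $\psi$ and a function $f$ with $\inf u_0\le f\le\sup u_0$, set
$$U(x)=\mathbb E_x\Big[\exp\Big\{\int_0^T(\bar\phi+\psi)(s,B_s)\,ds\Big\}f(B_T);\tau_D>T\Big],$$
$$\Sigma=\sum_k\int_{W_k}\Big\{\big((\bar\phi+\psi)(s),g_k^2\big)-\tfrac12\|\nabla g_k\|_2^2\Big\}ds.$$

**Proposition 2.3.** *Given $\eta>0$, there are $A,c,C$, depending only on $\eta$, $\mathcal U$ and the bounds on $u_0$, with the following properties.*

*(a) If $T$ is large and $\max_k\delta_k\le c$, then for every $\psi$,*
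$$\log\sup_xU(x)\le\Sigma+\log\big(\|g_1\|_\infty(g_n,f)\big)+\eta+C\sum_k\big(\delta_k^2+[\psi]_k'^{\,2}+[\psi]_k^\beta\big).$$

*(b) If $\sum_k(\delta_k^2+[\psi]_k^2)\to0$ as $T\to\infty$, then uniformly in $f$,*
$$U(0)=e^\Sigma\,(g_n,f)\,(g_1(0)+o(1)).$$

*Proof.* **Step 1: one window.** Let $\tilde Y_k$ be the right side of (2.6) with $w_k$ and $\nabla w_k$ multiplied by $1_D$. It equals $Y_k$ if the path stays in $D$. Shift $W_k$ to $[0,b]$ and define, on bounded functions with the supremum norm,
$$M_k\zeta(x)=e^{-b\lambda(\phi_k)}\mathbb E_x\big[e^{\int_0^b\phi_k(B_s)ds+\tilde Y_k}\zeta(B_b)\big].$$
Let $S_k$ be the same operator without $\tilde Y_k$. Put $E_k=M_k-S_k$ and $\Pi_k=(g_k,\cdot)g_k$. By Lemma A.1(c), we can choose $A$ so that $\|S_k-\Pi_k\|\le\varkappa$, with $\varkappa$ as small as we wish. Below, $C_0$ denotes constants independent of $A$.

Let $\ell_k=\int_{W_k}(\psi(s),g_k^2)\,ds$, so that $\Sigma=\sum_k(b\lambda(\phi_k)+\ell_k)$. The eigenvalue equation and the Markov property give
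$$\ell_k=e^{-b\lambda(\phi_k)}\int g_k(x)\,\mathbb E_x\big[e^{\int_0^b\phi_k(B_s)ds}\,Y_k\,g_k(B_b)\big]dx.$$
For the noise this identity holds almost surely, by mollification.

The martingale part of $\tilde Y_k$ has quadratic variation at most $C[\psi]_k^2$. Thus, for each fixed $j$,
$$\mathbb E_xe^{j|\tilde Y_k|}\le Ce^{C[\psi]_k^2},\qquad\|\tilde Y_k\|_{L^j(\mathbb P_x)}\le C[\psi]_k,$$
$$\|\tilde Y_k\|_{L^j(\mathbb P_x)}+\|Y_k\|_{L^j(\mathbb P_x)}\le C(1+|x|)[\psi]_k'.$$
Use these bounds with (2.2), Hölder's inequality and the exponential decay of $g_k$. In all cases we get
$$\|M_k\|\le Ce^{C[\psi]_k^2},\qquad|\ell_k|\le C[\psi]_k'.\tag{2.7}$$
When $[\psi]_k\le1$, Taylor expansion of $e^{\tilde Y_k}$ also gives
$$\|E_k\|\le C[\psi]_k,\qquad\|E_kg_k\|_\infty\le C[\psi]_k',\qquad|(g_k,E_k\zeta)|\le C[\psi]_k'\|\zeta\|_\infty,$$
$$|(g_k,E_kg_k)-\ell_k|\le C([\psi]_k'^{\,2}+T^{-4}).$$
In the last bound, replacing $\tilde Y_k$ by $Y_k$ costs at most $CT^{-2}[\psi]_k'$. Indeed, the two agree unless the path leaves $D$.

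**Step 2: recursion.** Let $\zeta_n=f$ and $\zeta_{k-1}=M_k\zeta_k$. Then $U\le e^{b\sum\lambda(\phi_k)}\zeta_0$. Write $\zeta_k=\mathsf a_kg_k+\mathsf y_k$ with $(g_k,\mathsf y_k)=0$, so that
$$\zeta_{k-1}=\mathsf a_kg_k+\mathsf a_kE_kg_k+(S_k-\Pi_k)\mathsf y_k+E_k\mathsf y_k.$$
Put $\omega_k=\delta_k+[\psi]_k'+T^{-2}$, and call $k$ *good* if $[\psi]_k\le c$. We have
$$(g_{k-1},g_k)=1-\tfrac12\|g_k-g_{k-1}\|_2^2,\qquad(g_k,(S_k-\Pi_k)\mathsf y_k)=0.$$
If $\varkappa$ and then $c$ are small, Step 1 and Lemma A.1(b) give, for good $k$,
$$\begin{aligned}\mathsf a_{k-1}&=\mathsf a_k\big(1+\ell_k+O(\omega_k^2)\big)+O(\omega_k)\|\mathsf y_k\|_\infty,\\ \|\mathsf y_{k-1}\|_\infty&\le C\omega_k|\mathsf a_k|+\tfrac14\|\mathsf y_k\|_\infty.\end{aligned}\tag{2.8}$$

**Step 3: proof of (a).** Put $N_k^2=\mathsf a_k^2+\|\mathsf y_k\|_\infty^2$. For good $k$, (2.8) gives
$$N_{k-1}^2\le(1+2\ell_k+C\omega_k^2)\mathsf a_k^2+\tfrac12\|\mathsf y_k\|_\infty^2\le(1+2\ell_k+C\omega_k^2)N_k^2.$$
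For the other $k$ we use (2.7) and $\beta>2$. In both cases,
$$\log(N_{k-1}/N_k)\le\ell_k+C(\omega_k^2+[\psi]_k^\beta).$$
We use this for $2\le k\le n-1$.

If the two end windows are good, then $M_k=\Pi_k+(S_k-\Pi_k)+E_k$ gives
$$N_{n-1}\le(g_n,f)\big(1+C_0\varkappa+C\delta_n+C[\psi]_n\big),$$
$$\|\zeta_0\|_\infty\le\|g_1\|_\infty\big(1+C_0\varkappa+C[\psi]_1\big)N_1.$$
Here we used that $(g_n,f)$ and $\|g_1\|_\infty$ are bounded below. The terms linear in $\delta_n$, $[\psi]_1$, $[\psi]_n$, together with $|\ell_1|+|\ell_n|$, are at most $\varkappa+C(\delta_n^2+[\psi]_1^\beta+[\psi]_n^\beta)$. An end window that is not good is handled by (2.7). Adding these estimates and taking $\varkappa$ small proves (a).

**Step 4: proof of (b).** Now all windows are good. The ratio $r_k=\|\mathsf y_k\|_\infty/\mathsf a_k$ is bounded at $k=n$. By induction, (2.8) gives $\mathsf a_{k-1}>0$ and $r_{k-1}\le C\omega_k+r_k/2$. Hence $\sum r_k^2\le C$ and $r_0\to0$. It follows that
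$$\log(\mathsf a_0/\mathsf a_n)=\sum_k\ell_k+O\Big(\sum_k(\omega_k^2+\omega_kr_k)\Big)=\sum_k\ell_k+o(1).$$
Finally, paths that leave $D$ contribute at most $e^{CT-cT^3}$ to $e^{b\sum\lambda(\phi_k)}\zeta_0(0)$, by Cauchy–Schwarz. ∎

## 3. Lower bounds

**Proposition 3.1.** *For every $\eta>0$ and all large $R$,*
$$\mathbb P\Big\{\max_{|x|\le R}u(t,x)<e^{a_R-4\eta}\,\Gamma_R\Big\}\le(\log R)^{-2}.$$

*Proof.* By compactness of $\mathcal M_0$, a finite subset attains $\Gamma_R$ up to a factor $e^\eta$, for all $R$. So we fix $g\in\mathcal M_0$ and let $\Gamma$ be the quantity under the supremum defining $\Gamma_R$. We prove the bound with $e^{a_R-3\eta}\Gamma$. Write $\rho_*=g^2$, $h_*=2\rho_*$ and $\phi_*=\Phi_{h_*}$.

**Step 1: the optimal well.** For $z\in\mathbb R^d$ put
$$\mathcal Z_z=\mathbb E_0\big[e^{T\langle h_*,\nu\rangle}u_0(z+\varepsilon B_T);\tau_D>T\big].$$
Apply Proposition 2.3(b) with $\phi_k=\phi_*(k/n)$ and $\psi=\phi_*(\cdot/T)-\bar\phi$. Its hypothesis holds by (A.5) and Lemma 2.1(1). By (A.1), (A.5) and (2.5),
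$$\Sigma=T\int_0^1\lambda(\phi_*(s))\,ds+o(1)=T\Lambda+o(1).$$
Therefore, uniformly in $z$,
$$\log\mathcal Z_z=T\Lambda+\log G_g(z)+o(1).$$

Let $\nu_z$ be the mean of $\nu$ under the path measure normalized by $\mathcal Z_z$. For $\|h\|\le1$, Jensen's inequality, Lemma 2.2 and (2.5) give
$$\log\mathcal Z_z+T\langle h,\nu_z\rangle\le T\big(\mathcal E+\tfrac14\|h_*+h\|^2\big)+o(T).$$
That is, $\langle h,\nu_z-\rho_*\rangle\le\frac14\|h\|^2+o(1)$. Hence $\nu_z\to\rho_*$ in $\mathcal H$, uniformly in $z$.

Let $\xi_z=\sqrt{L/2}\,X(\nu_z^{z/\varepsilon})/\|\nu_z\|$, a standard normal variable. Since $\|h_*\|=2\sqrt q$, another use of Jensen's inequality gives
$$\log u(t,z)\ge T\Lambda+\log G_g(z)-o(1)+T\|\nu_z\|\big(\sqrt{2/L}\,\xi_z-2\sqrt q\big).\tag{3.1}$$

**Step 2: choice of points.** The function $G_g$ is continuous and bounded away from $0$ and $\infty$. Split $\int G_g^m$ according to a bounded number of levels in $\eta\mathbb Z$. We find a bounded level $y$ such that, with $s=y-\log\Gamma+2\eta$,
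$$|\{z\in B(0,R):G_g(z)>e^y\}|\ge c\,|B(0,R)|\,e^{-sm+\eta m}.$$
In particular $s$ is positive and bounded. Let $l=\lceil(\log R)^M\rceil$, with $M$ large. By averaging, some rational translate of $l\mathbb Z^d$ has at least $R^de^{-sm+\eta m/2}$ points in this open set.

For these points the correlations of the $\xi_z$ are at most $L^{-2}$. In case (III) the supports are disjoint. In cases (I) and (II), as in [C16, Section 2.1],
$$\gamma(z+x)\le(16T^2/l)^c\gamma(x)\qquad\text{for }|x|\le8T^2,\ z\in\varepsilon^{-1}l\mathbb Z^d\setminus\{0\}.$$
Cauchy–Schwarz in $\mathcal H$ then gives the claim.

**Step 3: Gaussian comparison.** By Slepian's lemma, $\max\xi_z$ stochastically dominates
$$\sqrt{1-L^{-2}}\,\max_z\xi_z'+L^{-1}\xi',$$
where all primed variables are independent standard normals. Recall that $R^d=e^{Lq}$. Outside an event of probability $\exp(-e^{\eta m/3})+e^{-L/2}$, we have $\max\xi_z'\ge\sqrt{2(Lq-sm)}$ and $\xi'\ge-\sqrt L$. With at least the complementary probability, therefore,
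$$\sqrt{2/L}\,\max_z\xi_z\ge2\sqrt{q-s/T}-O(1/L)=2\sqrt q-\frac{s+o(1)}{T\sqrt q}.$$
Since $\|\nu_z\|\to\sqrt q$, (3.1) yields
$$\log\max_{|x|\le R}u(t,x)\ge a_R+y-s-o(1)=a_R+\log\Gamma-2\eta-o(1).$$
As $m$ is a positive power of $\log R$, the exceptional probability is small enough. ∎

## 4. High moments near a maximizer

In this section $U$ is the function of Section 2.3 with total potential $X$:
$$U(x)=\mathbb E_x[e^{TX(\nu)}f(B_T);\tau_D>T].$$

**Proposition 4.1.** *Let $g\in\mathcal M_0$, $\rho_*=g^2$ and $\eta>0$. There are $\delta,c>0$ such that, for large $T$, all admissible $f$ and all real $y$,*
$$\mathbb P\big\{X(\rho_*)\ge2q-\delta,\ \sup U\ge e^{T\Lambda+y}\big\}\le e^{-L(q+c)}+e^{-Lq}\big(e^{3\eta-y}\,g(0,0)\,(g(1,\cdot),f)\big)^m.$$

*Proof.* Take $\mathcal U$ from Lemma A.1 for the range of $\phi_*=2\Phi_{\rho_*}$, and then $A$ from Proposition 2.3. Let $\mathsf P$ be the orthogonal projection onto the span of $\rho_*,\mathsf e_1,\dots,\mathsf e_N$. Put $v=\mathsf PX$ and $Z=\mathsf P^\perp X$, and let
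$$\Omega=\{\|v-2\rho_*\|\le\delta_1,\ |Z|_*\le\delta_1\}.$$
The parameters are chosen in the order $N,\delta_1,\delta$. We shall prove that
$$\mathbb E[(\sup U)^m;\Omega]\le e^{L\mathcal E}\big(e^{3\eta}g(0,0)(g(1,\cdot),f)\big)^m.\tag{4.1}$$

**Step 1: conditioning.** Fix $v$, and let $\rho$ and $\phi=\Phi_{v+2\mathsf P^\perp\rho}$ be given by Lemma A.3. Set $\phi_k=\phi(k/n)$, and let $\bar\rho\in\mathcal A$ equal $g_k^2$ on the $k$th of the $n$ equal subintervals of $[0,1]$. Apply Proposition 2.3(a) with
$$\psi=X-\bar\phi=(\phi-\bar\phi)+Z-2\mathsf P^\perp\rho,$$
$$\Sigma=T\big(\langle v,\bar\rho\rangle+Z(\bar\rho)-I(\bar\rho)\big).$$
If $\delta_1$ is small and $T$ is large, then
$$\|g_1\|_\infty(g_n,f)\le e^\eta g(0,0)(g(1,\cdot),f).$$

Raise the bound to the power $m$ and integrate in $Z$. By the Cameron–Martin formula, the factor $e^{LZ(\bar\rho)}$ becomes $e^{L\|\mathsf P^\perp\bar\rho\|^2}$, and $Z$ is shifted by $2\mathsf P^\perp\bar\rho$. After the shift,
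$$\psi=(\phi-\bar\phi)+2\mathsf P^\perp(\bar\rho-\rho)+Z.$$
This cancellation is the purpose of the fixed point equation in Lemma A.3.

Let $\operatorname{osc}_k$ be as in (A.5). By Lemma 2.1(1) and Lemma A.1(b),
$$\sum_k\big(\delta_k^2+[\phi-\bar\phi]_k^2+[\mathsf P^\perp(\bar\rho-\rho)]_k^2\big)\le C\sum_k\operatorname{osc}_k^2+Cn\|\bar\rho-\rho\|^2\le C\sum_k\operatorname{osc}_k^2\to0,$$
uniformly in $v$. The error sum in Proposition 2.3(a) is therefore at most
$$o(1)+C_1T(|Z|'^{\,2}+|Z|_*^\beta),$$
where $C_1$ does not depend on $N$ or $\delta_1$.

**Step 2: the remaining modes.** After the shift, the restriction to $\Omega$ implies
$$|Z|_*\le\delta_1+C\|\bar\rho-\rho_*\|\le\delta_2.$$
Here $\delta_2$ is as small as we wish if $\delta_1$ is small and $T$ is large. On this event $|Z|'^{\,2}+|Z|_*^\beta\le\mathcal N(Z)^2$, for the seminorm
$$\mathcal N=|\cdot|'+\delta_2^{(\beta-2)/2}|\cdot|_*.$$
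Let $\varsigma^2=1/(16C_1)$. By Lemma 2.1(1) and (3), we can choose $N$ and then $\delta_1$ so that $\mathcal N(h)\le\varsigma\|h\|$ on the range of $\mathsf P^\perp$. Jensen's inequality and Lemma 2.1(2) give $\mathbb E\mathcal N(Z)\le\mathbb E\mathcal N(X)=o(T^{-1/2})$. By (G2),
$$\mathbb E\exp\{C_1L\,\mathcal N(Z)^2\}\le2\exp\{2C_1L(\mathbb E\mathcal N(Z))^2\}=e^{o(m)}.$$

**Step 3: integration in $v$.** The density of $v$ is at most $CL^{(N+1)/2}e^{-L\|v\|^2/4}$. For every $v$,
$$\langle v,\bar\rho\rangle-\tfrac14\|v\|^2+\|\mathsf P^\perp\bar\rho\|^2-I(\bar\rho)\le J(\bar\rho)\le\mathcal E.$$
Since $L^{(N+1)/2}=e^{o(m)}$, integration over $\|v-2\rho_*\|\le\delta_1$ proves (4.1). No measurable choice of $\rho$ is needed, because the conditional expectation has been bounded for each $v$.

**Step 4: the complement of $\Omega$.** Let $v'$ be the component of $v$ orthogonal to $\rho_*$, and take $\delta\le\delta_1\sqrt q/2$. On $\{X(\rho_*)\ge2q-\delta\}\setminus\Omega$, one of two things occurs.

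- $X(\rho_*)>2q+\delta_1\sqrt q/2$. This has probability at most $e^{-L(q+c_1)}$.
- $\|v'\|>\delta_1/2$ or $|Z|_*>\delta_1$. By (G2) this has probability at most $e^{-c_1L}$, and it is independent of $X(\rho_*)$.

The constant $c_1>0$ does not depend on $\delta$, and $\mathbb P\{X(\rho_*)\ge2q-\delta\}\le e^{-L(q-\delta)}$. Taking $\delta<c_1/2$ gives the first term in the proposition. The second follows from (4.1) and Chebyshev's inequality, since $\Lambda=\mathcal E+q$. ∎

## 5. Tail probability and proof of the upper bounds

Fix $\eta>0$, and for $\rho\in\mathcal M_0$ let $\delta(\rho)$ be given by Proposition 4.1. The compact set $\mathcal M_1$ of Lemma A.2 consists of translates of elements of $\mathcal M_0$. It is therefore covered by finitely many open sets
$$O_i=\{h\in\mathcal H:\langle h,\rho_i^{y_i}\rangle>q-\delta(\rho_i)/4\},\qquad\rho_i=\mathsf g_i^2,\quad\mathsf g_i\in\mathcal M_0.$$
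Let $U_z(x)$ be $u(t,\varepsilon x)$ with the Brownian path killed on leaving $B(z,4T^2)$.

**Lemma 5.1.** *There is $c>0$ such that, for large $T$ and outside an event of probability $2e^{-L(q+c)}$, one of the following holds.*

- *$\sup_{x\in Q}u(t,\varepsilon x)\le e^{T(\Lambda-c)}+1$.*
- *For some $i$ and some $z\in y_i+\mathbb Z^d$ with $|z|\le2T^2$, both $X(\rho_i^z)\ge2q-\delta(\rho_i)$ and $\sup_{x\in Q}u(t,\varepsilon x)\le\sup U_z+1$.*

*Proof.* Use $A=1$ and let $D'=B(0,T^2)$. By (G2), $|X|_*\le C$ outside an event of probability $e^{-L(q+1)}$. By Lemma 2.1(4) and Cauchy–Schwarz, paths from $Q$ that leave $D'$ then contribute at most $e^{CT-cT^3}\le1$. Let $u'(x)$ be the contribution of the other paths. Then $u'\le U_z$ whenever $|z|\le2T^2$.

Let $G$ be the set on which $|\xi|_*\le T^{-1/2}$ and $|\xi(\rho_i^z)|\le c$ for all the pairs $(i,z)$ in the statement. There are polynomially many such pairs, so $\mathbb P\{X\in G\}\to1$. By (G1), outside an event of probability $e^{-L(q+c)}$,
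$$X=h+\xi,\qquad\|h\|^2\le4(q+c),\qquad\xi\in G.$$
Put $h'=(1+c)h$. Hölder's inequality, Lemma 2.2 and Lemma 2.1(4) give
$$\log\sup_Qu'\le\frac T{1+c}\sup\{\langle h',\rho\rangle-I(\rho):\operatorname{supp}\rho(s)\subset\bar D'\}+o(T).$$
If the first alternative fails, some $\rho$ supported in $\bar D'$ has $\langle h',\rho\rangle-I(\rho)\ge\Lambda-2c$. By (2.5),
$$J(\rho)\ge\mathcal E-O(c),\qquad\|h-2\rho\|=O(\sqrt c).$$
By Lemma A.2, if $c$ is small, then $\rho$ is anchored at some $z_0\in\mathbb Z^d$ and $\rho^{-z_0}$ lies in one of the sets $O_i$. Necessarily $|z_0|\le T^2+d$. With $z=z_0+y_i$,
$$X(\rho_i^z)\ge2q-\delta(\rho_i)/2-O(\sqrt c)\ge2q-\delta(\rho_i).\qquad∎$$

Cover $B(0,r/\varepsilon)$ by unit cubes. Apply Lemma 5.1 to each cube and Proposition 4.1 to each pair $(i,z)$, using the stationarity of $X$. For bounded $y$, large $T$ and any $r>0$, we obtain
$$\mathbb P\Big\{\max_{|x|\le r}u(t,x)>e^{T\Lambda+y}+1\Big\}\le C\Big(\frac r\varepsilon+T^2\Big)^de^{-L(q+c)}+e^{-Lq}\sum_{i,z}\big(e^{3\eta-y}G_{\mathsf g_i}(\varepsilon z)\big)^m.\tag{5.1}$$
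The sum runs over $z\in y_i+\mathbb Z^d$ with $|z|\le r/\varepsilon+3T^2$.

*Proof of Theorems 1.1 and 1.2.* Take $r=R$ in (5.1). Translation is continuous in $L^1$. Hence $G_{\mathsf g_i}(\varepsilon z)$ changes by a factor at most $e^\eta$ when $z$ moves by a small distance that does not depend on $R$. It follows that
$$\sum_{i,z}G_{\mathsf g_i}(\varepsilon z)^m\le Ce^{\eta m}\varepsilon^{-d}\big(R^d\Gamma_R^m+R^{d-1}T^2C^m\big)\le C'e^{\eta m}\varepsilon^{-d}R^d\Gamma_R^m.$$
The last step uses $m=o(\log R)$. Recall that $e^{Lq}=R^d$, and take $y=\log\Gamma_R+5\eta$. For large $R$ this gives
$$\mathbb P\Big\{\max_{|x|\le R}u(t,x)>e^{a_R+6\eta}\,\Gamma_R\Big\}\le(\log R)^{-2}.\tag{5.2}$$

It remains to pass to all $R$. For $R\in[e^j,e^{j+1}]$, define $F_j(R)$ as $\Gamma_Re^{a_R}$ with $a_R$, $m_R$, $\varepsilon_R$ and the normalizing volume frozen at their values for $e^j$. Only the domain of integration then varies. So $F_j$ is continuous and nondecreasing, and $F_j(e^{j+1})\le CF_j(e^j)$.

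On this interval $a_R$ varies by $o(1)$, while $m_R$ and $\varepsilon_R$ vary by factors $1+o(1)$. The functions $G_g$ are bounded above and below, and $\{g(1,\cdot):g\in\mathcal M_0\}$ is compact in $L^1$. Hence $F_j(R)\sim\Gamma_Re^{a_R}$ uniformly on the interval.

Divide $[e^j,e^{j+1}]$ into $O(1/\eta)$ pieces on each of which $F_j$ grows by a factor at most $e^\eta$. Apply Proposition 3.1, (5.2) and the Borel–Cantelli lemma at the endpoints. Since the maximum is nondecreasing in $R$,
$$\limsup_{R\to\infty}\Big|\log\max_{|x|\le R}u(t,x)-a_R-\log\Gamma_R\Big|\le7\eta\qquad\text{a.s.}$$
Let $\eta\to0$. ∎

*Proof of Theorem 1.3.* Put $a=T\Lambda$, so that $Lq=\Theta(a)$ and $m=\Theta'(a)$. For fixed $r$, the sum in (5.1) has polynomially many terms, and $G_{\mathsf g_i}\le C_*$. Thus, for large $a$,
$$\mathbb P\Big\{\log\max_{|x|\le r}u(t,x)\ge a+\log C_*+5\eta\Big\}\le e^{-\Theta(a)}.\tag{5.3}$$
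By (3.1), with $g$ attaining $C_*$,
$$\mathbb P\{\log u(t,0)\ge a+\log C_*-\eta\}\ge\mathbb P\{\xi_0\ge\sqrt{2Lq}\}=e^{-\Theta(a)-O(\log a)}.\tag{5.4}$$
For fixed $y$ we have $\Theta(a-y)=\Theta(a)-(y+o(1))\Theta'(a)$. The tail asymptotics follow.

Given $m$, take $T=(\vartheta m/2)^{2/(2-\alpha)}$. Then $\sup_a(ma-\Theta(a))=mT\mathcal E$, attained at $a=T\Lambda$. So (5.4) gives the lower bound for the moments. By (5.3), for some fixed $a_0$,
$$\mathbb E\,u(t,0)^m\le(C_*e^{5\eta})^m\Big(e^{ma_0}+m\int_{a_0}^\infty e^{ma-\Theta(a)}da\Big).$$
The integrand is at most $e^{-a}$ for $a\ge CT$. The integral is therefore at most $CTe^{mT\mathcal E}$, which gives the upper bound. ∎

## Appendix

### A.1. Ground states

Write $\mathcal Q_\phi(g)=(\phi,g^2)-\frac12\|\nabla g\|_2^2$ and $S_\phi(b)=e^{b(\Delta/2+\phi-\lambda(\phi))}$. We use standard facts on Kato class potentials from [Si].

**Lemma A.1.** *Let $\mathcal C\subset\mathcal V$ be compact, with $\lambda>0$ on $\mathcal C$. It has a bounded neighborhood $\mathcal U$ on which the following hold uniformly.*

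*(a) $\lambda(\phi)\ge c$ is a simple eigenvalue with spectral gap at least $c$. The function $g_\phi$ is continuous, $\|g_\phi\|_{H^1}\le C$, and $0<g_\phi(x)\le Ce^{-c|x|}$.*

*(b) $\phi\mapsto g_\phi$ is Lipschitz into $H^1\cap L^1\cap L^\infty$, and $\phi\mapsto g_\phi^2$ is Lipschitz into $\mathcal H_\gamma$. Also*
$$0\le\lambda(\phi)-\mathcal Q_\phi(g_{\phi'})\le C\|\phi-\phi'\|_{\mathcal V}^2.\tag{A.1}$$

*(c) $\|S_\phi(b)-(g_\phi,\cdot)g_\phi\|_{L^\infty\to L^\infty}\to0$ as $b\to\infty$.*

*Proof.* (a) Continuous functions vanishing at infinity are dense in $\mathcal V$. By (2.1), $\phi$ is relatively form compact, so the essential spectrum is $(-\infty,0]$. Positivity of the semigroup gives simplicity. The min–max values are continuous in $\phi$, so the gap is uniform near $\mathcal C$.

By the same density, we can choose $\mathcal U$ and $r$ so that $\mathcal Q_\phi(f)\le\frac12\lambda(\phi)\|f\|_2^2$ whenever $f$ vanishes on $B(0,r)$. For bounded Lipschitz $\chi$, with $g=g_\phi$,
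$$\lambda(\phi)\|\chi g\|_2^2=\mathcal Q_\phi(\chi g)+\tfrac12\|g\nabla\chi\|_2^2.$$
Take $\chi=(e^{c(|x|\wedge M)}-e^{cr})_+$ with $c$ small, and let $M\to\infty$. This gives $\|e^{c|x|}g\|_2\le C$. By (2.2), $g=S_\phi(1)g\le C(p_1*g^2)^{1/2}$, which gives the pointwise bound.

(c) Let $\Pi=(g,\cdot)g$. Fix $x$, and split a function $f$ with $\|f\|_\infty\le1$ into $f_1=f1_{B(x,b^2)}$ and $f_2=f-f_1$. The operator $S_\phi(1)$ maps $L^2$ boundedly to $L^\infty$, so the spectral gap gives
$$\|(S_\phi(b)-\Pi)f_1\|_\infty\le Cb^de^{-cb}.$$
By (2.2), $|S_\phi(b)f_2(x)|\le Ce^{Cb-cb^3}$. Finally, $|\Pi f_2(x)|\le g(x)\int_{|y-x|>b^2}g$, which tends to zero uniformly in $x$.

(b) Let $g'=g_{\phi'}$. We have
$$[\lambda(\phi)-\mathcal Q_\phi(g')]+[\lambda(\phi')-\mathcal Q_{\phi'}(g)]=(\phi-\phi',g^2-g'^2)\le C\|\phi-\phi'\|_{\mathcal V}\|g-g'\|_{H^1}.$$
Both brackets are nonnegative. By the gap, the form bound (2.1) and $(g,g')\ge0$, the first is at least $c\|g-g'\|_{H^1}^2$. This proves the $H^1$ bound and (A.1). The $\mathcal H_\gamma$ bound follows from (2.1).

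Choose $b$ so that the norm in (c) is at most $1/2$. By symmetry the same bound holds on $L^1$. By (2.1) and (2.2), $S_\phi(b)$ is Lipschitz in $\phi$ as an operator on both spaces. The identity
$$g'-g=(S_{\phi'}(b)-S_\phi(b))g'+(S_\phi(b)-\Pi)(g'-g)+(g,g'-g)g$$
now gives the $L^1$ and $L^\infty$ bounds. ∎

### A.2. Variations

By scaling and (2.1), $0<\mathcal E<\infty$ and $\|\rho\|^2\le CI(\rho)^{\alpha/2}$. Write
$$\rho^\circ=\int_0^1\rho(s)\,ds,\qquad\operatorname{loc}(\rho)=\sup_{z\in\mathbb Z^d}\int_{z+Q}\rho^\circ.$$
We first record three facts. They hold uniformly over $\rho=g^2$ with $\|g(s,\cdot)\|_2\le1$ and $I(\rho)\le M$.

First, (2.1) bounds $\rho$ in $L^{4/\alpha}([0,1];\mathcal H_\gamma)$. Since $\alpha_0<1-\alpha/4$, Hölder's inequality and (2.3) show that
$$\{\Phi_\rho\}\text{ is bounded and equicontinuous in }\mathcal V,\text{ and }\|\rho-\rho'\|\to0\text{ implies }\sup_s\|\Phi_\rho(s)-\Phi_{\rho'}(s)\|_{\mathcal V}\to0.\tag{A.2}$$

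Second, (2.1) gives
$$\|\rho(s)-\rho(s)^y\|_\gamma\le C|y|^{1-\alpha/4}\|\nabla g(s,\cdot)\|_2^{1+\alpha/4}.$$
Thus $p_\sigma*\rho-\rho\to0$ in $L^1([0,1];\mathcal H_\gamma)$ as $\sigma\to0$. By interpolation it tends to zero in $L^2([0,1];\mathcal H_\gamma)$, and hence in $\mathcal H$. If $\rho$ is supported in a fixed ball, then $p_\sigma*\rho(s)$ lies in a fixed compact subset of $\mathcal H_\gamma$. By (2.4),
$$\text{the }\rho\text{ supported in a fixed ball form a precompact subset of }\mathcal H.\tag{A.3}$$

Third, $\gamma*p_{2\sigma}$ is bounded and vanishes at infinity. Truncate this function in space, and truncate $|r-s|^{-\alpha_0}$ near the diagonal. For every $\eta>0$ we obtain
$$\langle\rho,\rho'\rangle\le\eta+C_\eta\iint_{|x-y|\le C_\eta}\rho^\circ(x)\rho'^\circ(y)\,dx\,dy.\tag{A.4}$$

If $\rho\in\mathcal A$ and $J(\rho)\ge\mathcal E/2$, then $I(\rho)$ is bounded. By (A.4), $\operatorname{loc}(\rho)>c_0$ for a constant $c_0>0$. We say that $\rho$ is *anchored* at $z\in\mathbb Z^d$ if $\int_{z+Q}\rho^\circ\ge c_0$.

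**Lemma A.2.** *Every maximizing sequence for $J$ that is anchored at $0$ has a subsequence converging in $\mathcal H$ to a maximizer anchored at $0$. Every maximizer $\rho$ satisfies $\|\rho\|^2=q$, $\lambda(2\Phi_\rho(s))>0$ for all $s$, and*
$$\rho(s)=g_{2\Phi_\rho(s)}^2\qquad\text{for a.e. }s.$$
*With this version, the set $\mathcal M_1$ of maximizers anchored at $0$ and the set $\mathcal M_0$ are compact. This holds both for $\rho$ in $\mathcal H$ and for $g$ in $C([0,1];L^1\cap C_b)$.*

*Proof.* Let $\rho_j$ be such a sequence. We may assume that $\rho_j^\circ$ converges vaguely to a finite measure. Take smooth functions with $\chi^2+\tilde\chi^2=1$ and gradients $O(1/r)$, where $\chi=1$ on $B(0,r)$ and $\chi=0$ outside $B(0,2r)$. Put $\rho_j'=\chi^2\rho_j$ and $\rho_j''=\tilde\chi^2\rho_j$. Then
$$I(\rho_j')+I(\rho_j'')\le I(\rho_j)+Cr^{-2}.$$
The functional $I$ is subadditive, and $\rho_j'+(\rho_j'')^y\in\mathcal A$ for every $y$. Comparing its value with $\mathcal E$ gives
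$$\sup_y\langle\rho_j',(\rho_j'')^y\rangle\le\langle\rho_j',\rho_j''\rangle+Cr^{-2}+\mathcal E-J(\rho_j).$$

For large $r$, the integral in (A.4) for the pair $\rho_j',\rho_j''$ involves only the annulus $r/2\le|x|\le3r$. So the right side above tends to zero as $j\to\infty$ and then $r\to\infty$. On the left, use $|r-s|^{-\alpha_0}\ge1$ for $r,s\in[0,1]$ and $\gamma\ge0$, and average $y$ over a cube of side $4$. This gives the lower bound $c\operatorname{loc}(\rho_j')\operatorname{loc}(\rho_j'')$.

Since $\operatorname{loc}(\rho_j')\ge c_0$, we conclude that $\operatorname{loc}(\rho_j'')\to0$ in the same double limit. By (A.4), so does $\|\rho_j''\|$. Together with (A.3), this shows that $2\rho_j\to h$ in $\mathcal H$ along a subsequence. By (A.2), the potentials converge uniformly to $\phi=\Phi_h$.

For large $\sigma$, anchoring gives
$$(\Phi_{\rho_j}(s),p_\sigma)\ge c_0\inf_Q\gamma*p_\sigma\ge c\sigma^{-\alpha/2},$$
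whereas $\|\nabla\sqrt{p_\sigma}\|_2^2=C/\sigma$. As $\alpha<2$, this gives $\lambda(\phi(s))\ge c>0$ for all $s$.

Put $\rho(s)=g_{\phi(s)}^2$. This profile maximizes $\langle h,\cdot\rangle-I$, so by (2.5),
$$J(\rho)-\tfrac14\|h-2\rho\|^2\ge\lim_j\big(J(\rho_j)-\tfrac14\|h-2\rho_j\|^2\big)=\mathcal E.$$
Thus $\rho$ is a maximizer and $h=2\rho$. Convergence in $\mathcal H$ implies vague convergence of $\rho_j^\circ$, so $\rho$ is anchored at $0$.

Apply this argument to a constant sequence. Any maximizer $\rho$ then maximizes $\langle2\rho,\cdot\rangle-I$, so uniqueness of the ground state gives its stated form. The function $l\mapsto l^\alpha\|\rho\|^2-l^2I(\rho)$, obtained by dilation, is maximal at $l=1$. This gives $\|\rho\|^2=q$.

Compactness of $\mathcal M_1$ follows from the first assertion, (A.2) and Lemma A.1(b). By the uniform decay in Lemma A.1(a), the elements of $\mathcal M_0$ are translates of elements of $\mathcal M_1$ by bounded vectors. Since $\mathcal M_0$ is closed, it is compact. ∎

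### A.3. A constrained mean-field equation

Let $\rho_*$ be a maximizer and $\phi_*=2\Phi_{\rho_*}$. Take $\mathcal U$ from Lemma A.1 for the range of $\phi_*$. Fix $N$, and let $\mathsf P$ be as in Section 4.

**Lemma A.3.** *For each $v$ in the range of $\mathsf P$ and close to $2\rho_*$, there is $\rho\in\mathcal A$ such that $\phi=\Phi_{v+2\mathsf P^\perp\rho}$ takes values in $\mathcal U$ and $\rho(s)=g_{\phi(s)}^2$. As $v\to2\rho_*$, we have $\phi\to\phi_*$ in $C([0,1];\mathcal V)$. If $\operatorname{osc}_k$ denotes the oscillation of $\phi$ in $\mathcal V$ over $[(k-1)/n,k/n]$, then*
$$\sum_{k=1}^n\operatorname{osc}_k^2\longrightarrow0\qquad(n\to\infty),\tag{A.5}$$
*uniformly in $v$. The same holds for $\phi_*$.*

*Proof.* **Existence.** Let $\rho_j$ be a maximizing sequence for
$$J_v(\rho)=\langle v,\rho\rangle+\|\mathsf P^\perp\rho\|^2-I(\rho)=J(\rho)+\tfrac14\|v\|^2-\|\mathsf P\rho-v/2\|^2.$$
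Comparison with $\rho_*$ gives
$$\mathcal E-J(\rho_j)+\|\mathsf P\rho_j-v/2\|^2\le\|\rho_*-v/2\|^2+o(1).$$
Let $v$ be close to $2\rho_*$ and $j$ large. Then $\mathsf P\rho_j$ is close to $\rho_*$, and by Lemma A.2, $\|\rho_j\|^2$ is close to $q$. Hence $\rho_j$ is close to $\rho_*$ in $\mathcal H$.

Put $h_j=v+2\mathsf P^\perp\rho_j=(v-2\mathsf P\rho_j)+2\rho_j$. By (A.2), the potentials $\Phi_{h_j}$ are equicontinuous and uniformly close to $\phi_*$. The profile $\tilde\rho_j(s)=g_{\Phi_{h_j}(s)}^2$ maximizes $\langle h_j,\cdot\rangle-I$. Therefore
$$J_v(\tilde\rho_j)\ge J_v(\rho_j)+\|\mathsf P^\perp(\tilde\rho_j-\rho_j)\|^2,$$
and the last norm tends to zero.

By Lemma A.1, Rellich's theorem, (2.1) and the Arzelà–Ascoli theorem, a subsequence of $\tilde\rho_j$ converges in $C([0,1];\mathcal H_\gamma)$ to some $\rho$. Then $h_j\to v+2\mathsf P^\perp\rho$, and the potentials converge uniformly. This gives the required equation and the convergence to $\phi_*$.

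**Bounded variation.** For a function $F$ on $[0,1]$ put
$$\varpi_F(\sigma)=\int_0^{1-\sigma}\|F(s+\sigma)-F(s)\|\,ds.$$
Lemma A.1(b) gives $\varpi_\rho\le C_2\varpi_\phi$. Write $|r|^{-\alpha_0}=k_1+k_2$ on $[-1,1]$, where $k_1$ is Lipschitz and $\|k_2\|_1\le1/(4C_2)$. Since $\rho$ is bounded in $\mathcal H_\gamma$,
$$\varpi_{2\Phi_\rho}(\sigma)\le C\sigma+2\|k_2\|_1\varpi_\rho(\sigma)\le C\sigma+\tfrac12\varpi_\phi(\sigma).$$
For $\phi=\phi_*$ this gives $\varpi_{\phi_*}(\sigma)\le C\sigma$.

In general $\phi=\Phi_{v-2\mathsf P\rho}+2\Phi_\rho$. The first term is a linear combination, with bounded coefficients, of $\phi_*$ and the Lipschitz functions $\Phi_{\mathsf e_i}$. So again $\varpi_\phi(\sigma)\le C\sigma$. Thus the continuous functions $\phi$ have uniformly bounded variation. They are equicontinuous by (A.2), and so
$$\sum_k\operatorname{osc}_k^2\le C\max_k\operatorname{osc}_k\to0.\qquad∎$$
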